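# Recognizing xyz graphs in time O(1.293ⁿ), and in polynomial time on every fixed surface

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An *xyz graph* is a cubic graph whose vertices can be placed in $\mathbb R^3$ so that every axis-parallel line contains zero or two of them, and two vertices are adjacent exactly when they lie on such a line.

In a proper edge colouring of a cubic graph with colours $x,y,z$, call the two-coloured cycles *strands*. Call the colouring an *xyz colouring* if any two strands share at most one edge. Eppstein [3] proved that a cubic graph is an xyz graph if and only if it has an xyz colouring. The strands are the faces of his "xyz surface", and they yield a drawing in linear time.

Throughout, $G$ is a simple connected cubic graph with $n$ vertices. Colourings are counted up to permutation of the colours.

**Previous results.** Eppstein [3] proved that recognizing xyz graphs is NP-complete. He also gave two algorithmic results which, to my knowledge, have not been improved.

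1. Recognition takes time $O(n2^{n/2})=O(1.415^n)$. The algorithm lists all 3-edge-colourings, and there can be $\Omega(2^{n/2})$ of these (Kuperberg, quoted in [3]; see also [1]). Eppstein asked whether forbidden configurations can be used to do better.
2. A planar graph has at most one xyz colouring, and planar xyz graphs can be recognized in linear time.

Mohar and Robertson [7] bounded the number of polyhedral embeddings of a graph in a fixed surface, and Kawarabayashi and Mohar [5] list them in linear time. These results apply when the surface *formed by the strands* has bounded genus. They do not settle recognition for *input graphs* of bounded genus, because even toroidal graphs have xyz surfaces of unbounded genus [3]. Brinkmann, Tucker and Van Cleemput [2] give related examples and a practical search algorithm for orientable polyhedral embeddings.

**New results.** We lower the exponent in the first result and extend polynomial-time recognition from the plane to all surfaces.

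**Theorem 1.** For every $\varepsilon>0$, a deterministic polynomial-space algorithm lists all xyz colourings of $G$, possibly with repetitions, in time $O(2^{(10/27+\varepsilon)n})$. In particular, xyz graphs can be recognized and drawn in time $O(1.293^n)$.

**Theorem 2.** Suppose $G$ is cellularly embedded in a closed surface, orientable or not, of Euler genus $g\ge1$. Then $G$ has at most
$$1+\binom{3n}{\le 81g}\binom{3n/2}{\le 12g+1}=(2+n/g)^{O(g)}$$
xyz colourings. Given the embedding, they can be listed in time $(2+n/g)^{O(g)}n^{O(1)}$.

An embedding in a fixed surface can be found in linear time [6]. So recognition is polynomial on every class of bounded genus, with no restriction on the genus of the xyz surface. Given an embedding with $g=o(n)$, it takes time $2^{o(n)}$.

The two proofs are independent. The branching in §3.3 is in the spirit of Eppstein's algorithm for the cubic travelling salesman problem [4]. The random-order argument in §3.4 adapts the idea of Paturi, Pudlák and Zane [9].

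## 2. Basic facts

A strand has *type* $i$, or is an *$i$-strand*, if it avoids colour $i$. The strands of one type partition the vertices. Every edge lies on two strands, of different types. A *square* is a 4-cycle, and $\delta(X)$ is the set of edges leaving a vertex set $X$.

**Lemma 3.** Suppose $G$ has an xyz colouring.

(a) $G$ is 3-edge-connected.

(b) No cycle has exactly one edge of some colour. Hence $G$ has no triangle, every square is a strand, and the ends of a $z$-edge lie on different $z$-strands.

(c) Suppose $uv$ is not a $z$-edge and lies on no square. Let $uu'$ and $vv'$ be $z$-edges. Then the $z$-strands through $u'$, $uv$ and $v'$ are distinct.

*Proof.* (a) The two strands through an edge of a cut each contain a further edge of the cut, and these further edges differ.

(b) Suppose $uv$ is the only $z$-edge of a cycle. Then the $x$-edges at $u$ and $v$ lie on a common $xy$-cycle. They also lie on the $xz$-cycle through $uv$, a contradiction.

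(c) Say $uv$ has colour $x$. By (b), we need only exclude that $u'$ and $v'$ lie on the same $z$-strand. In that case the $x$-edges at $u'$ and $v'$ lie both on this strand and on the $xz$-cycle through $uv$. They therefore coincide, and $uv$ lies on a square. ∎

Both algorithms first reject $G$ unless it is 3-edge-connected and triangle-free, and any two squares share at most one edge.

## 3. Proof of Theorem 1

### 3.1 Priced search trees

We construct search trees of depth $O(n)$ with polynomial work per node. Each branch has a *price* $p$, and the branches at any node satisfy
$$\sum 2^{-p/3}\le 1.$$
Consequently, at each depth at most $2^{B/3}$ nodes have total price at most $B$. Depth-first search visits all such nodes in time $2^{B/3}n^{O(1)}$ and polynomial space. Inconsistent nodes are abandoned, and complete colourings are tested directly.

The search has three phases. The first two determine the perfect matching $M$ of $z$-edges, by declaring edges *in* or *out*. The third colours the remaining edges.

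For the analysis, fix an xyz colouring and follow the branches that agree with it. Any of its three colour classes can play the role of $M$, and "mean" refers to the average over these three choices. Let $p_1,p_2,p_3$ be the prices paid in the three phases. A $z$-strand is *complete* once all its edges have been declared out.

### 3.2 Phase 1: squares

A square has four *sides* and four *legs*, the edges leaving it. Since it is a strand, it has one of three patterns. Either all legs are in and all sides are out, or all legs are out and one of the two pairs of opposite sides is in.

Let $V_4$ be the set of vertices on squares. For each component $K$ of $G[V_4]$, order its squares so that each, after the first, contains or is adjacent to a vertex of an earlier one. Decide the sides and legs of each square $Q$ in turn.

If $Q$ shares an edge with an earlier square, then two adjacent sides of $Q$ are already decided, which determines its pattern. Otherwise proceed as follows.

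1. If $Q$ is first in $K$, branch into "legs in" at price $4.76$ and "legs out" at price $1.76$. This is allowed because $2^{-4.76/3}<1/3$ and $2^{-1.76/3}<2/3$. If $Q$ is not first, one leg is already decided, and the others receive the same status.
2. If the legs are in, the pattern is determined.
3. If the legs are out and some side forms a cycle with out edges, that side is out by Lemma 3(b). This determines the pattern.
4. Otherwise branch on the two remaining patterns, at price $3$ each.

Step 4 completes no strand. Indeed, the two out sides lie on different $z$-strands, so if either completed its strand, step 3 would have applied.

**Lemma 4.** Let $r$ be the number of out edges and $q$ the number of complete $z$-strands after Phase 1. The mean of $r-q-p_1$ is at least $|V_4|/18-2$.

*Proof.* Call a vertex of $Q$ *new* if it lies on no earlier square. Define the *surplus* of $Q$ as
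$$\#\{\text{new vertices}\}-\#\{\text{strands completed while treating }Q\}-\text{price paid at }Q.$$
Each strand completed at $Q$ contains a new vertex. Squares that share a vertex share an edge at that vertex. So $Q$ has four new vertices, two adjacent ones, or at most one. The surpluses are as follows.

- The first square of $K$ has surplus $-1.76$ when it is a $z$-strand, and at least $-0.76$ for each of the other two choices of $M$. Its mean surplus exceeds $-1.1$.
- A later square with four new vertices has surplus at least $1$.
- A square with two new vertices has surplus at least $0$, and at least $1$ when the edge joining them is out. Its mean surplus is at least $2/3$.
- Any other square has surplus at least $0$.

If $o$ edges of $\delta(K)$ are out, then $|K|+o/2$ out edges are incident with $K$. No edge is incident with two components, and the mean of $o$ is $\frac23|\delta(K)|$. Let $n_j$ count the later squares of $K$ with $j$ new vertices. Then $K$ contributes at least
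$$s(K)=\tfrac13|\delta(K)|-1.1+n_4+\tfrac23n_2$$
to the mean of $r-q-p_1$.

If $K$ is a single square, then $s(K)=\frac43-1.1>\frac4{18}$.

Otherwise $n_2+n_4\ge1$, by considering the second square. The number of edges leaving the union of the treated squares of $K$ starts at $4$. A later square with $4$, $2$ or $1$ new vertices changes it by at most $+2$, $0$ or $-1$, respectively. Hence $n_1\le4+2n_4-|\delta(K)|$, and
$$|K|=4+4n_4+2n_2+n_1\le 8-|\delta(K)|+6n_4+2n_2 .$$
If $|\delta(K)|\ge3$, this gives
$$s(K)-\tfrac{|K|}{18}\ge-0.1-\tfrac5{18}+\tfrac23n_4+\tfrac59n_2>0.$$
In the remaining case $K=V(G)$, and the same estimate gives $s(K)\ge|K|/18-2$. ∎

### 3.3 Phase 2: the rest of the matching

At the start of this phase and after each branching, apply these rules exhaustively.

- **R1.** Edges adjacent to an in edge are out. If two edges at a vertex are out, the third is in.
- **R2.** If one undecided edge, or two adjacent undecided edges, form a cycle with out edges, declare them out.

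Rule R2 is correct by Lemma 3(b).

Let $U$ be the graph formed by the undecided edges. When no rule applies, all degrees in $U$ are $2$ or $3$. No edge of $U$ lies on a square. If $U$ is nonempty and has no vertex of degree $2$, then $U=G$. In that case branch on the three edges at one vertex, at price $5$ each. This happens at most once.

For a $z$-strand $A$ of the fixed colouring, let $m_A$ be its number of undecided edges. Put
$$\Psi=\sum_A\max(m_A-1,0).$$
This quantity never increases. When no rule applies, an incomplete strand has $m_A\ge2$, and it has $m_A\ge3$ if two of its undecided edges are adjacent. Thus deciding one edge of $A$ lowers its term by $1$, and deciding two adjacent edges lowers it by $2$.

Use the first applicable case below, with degrees and neighbours taken in $U$. In each case $\Psi$ drops by at least the price paid.

**Case A: a degree-2 vertex $v$ has neighbours $a,b$ of degree 3.** Branch into $va\in M$ and $vb\in M$, at price $3$ each. By symmetry suppose $va\in M$. Then $vb$ and the two other edges at $a$ become out. The $z$-strands of $v$ and $a$ differ, so $\Psi$ drops by at least $1+2$.

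**Case B: a degree-2 vertex $v$ has neighbours $a,b$ of degree 2.** Branch in the same way, and suppose $va\in M$. Then $vb$ becomes out and the other undecided edge $bb'$ becomes in. An undecided edge at $a$ and one at $b'$ also become out. By Lemma 3(c) applied to $vb$, these three out edges lie on distinct $z$-strands. So $\Psi$ drops by at least $3$.

**Case C: otherwise.** There is a path $avwb$ with degrees $3,2,2,3$. Branch into $vw\in M$ at price $2$ and $vw\notin M$ at price $5$. This is allowed because $2^{-2/3}+2^{-5/3}<1$.

In the first branch, $av$ and $wb$ become out, and they lie on different $z$-strands. In the second, $av$ and $wb$ become in. Then $vw$, two edges at $a$ and two edges at $b$ become out. By Lemma 3(c), $\Psi$ drops by at least $1+2+2$.

Let $F_z$ be the number of $z$-strands. Exactly $n$ edges lie outside $M$, so $\Psi=(n-r)-(F_z-q)$ at the end of Phase 1. Hence $p_2\le n-r-F_z+q+5$. With $F$ the total number of strands, Lemma 4 gives
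$$\operatorname{mean}(p_1+p_2)\le n-\frac F3-\frac{|V_4|}{18}+7. \tag{1}$$

### 3.4 Phase 3: colouring the z-strands

The $z$-strands are now known, and each has two alternating colourings by $x$ and $y$. Treat them in an order specified below.

A *conflict* in a partial colouring consists of a component of the $xz$-coloured subgraph and a component of the $yz$-coloured subgraph with two common edges. A colouring of the current strand $A$ is *excluded* if there is a set of at most two further uncoloured $z$-strands such that every extension to that set has a conflict. This can be tested in polynomial time, and the correct colouring is never excluded.

If one colouring of $A$ is excluded, take the other at no cost. Otherwise branch, at price $3$ each.

For even $b\ge4$, define
$$\pi(b)=\begin{cases}1/2,& b\le8,\\ 1-\dfrac2{b-4},& b\ge8.\end{cases}$$

**Lemma 5.** Let $A$ be a $z$-strand sharing an edge with another strand $A'$. If the $z$-strands meeting $A'$ are in uniformly random relative order, then the algorithm branches at $A$ with probability at most $\pi(|A'|)$.

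*Proof.* Let $|A'|=2k$. The $k$ edges of $A'$ outside $M$ lie on distinct $z$-strands $C_0=A,C_1,\dots,C_{k-1}$, in cyclic order. Let $J$ be the set of those still uncoloured when $A$ is reached. Suppose that $J\subseteq\{C_{k-1},C_0,C_1\}$ and $|J|<k$.

Colour $A$ wrongly and the rest of $J$ arbitrarily. The wrongly coloured $C_i$ form a nonempty proper cyclic interval. So the colours of the non-$M$ edges around $A'$ change exactly twice. The two $z$-edges where they change lie on both an $xz$-path and a $yz$-path, which is a conflict. Thus the wrong colouring of $A$ is excluded.

The assumption on $J$ holds with probability $1/2$ for $k=2$ and $2/3$ for $k=3$. For $k\ge4$ it says that $k-3$ specified strands precede $A$, which has probability $1/(k-2)$. ∎

We need only polynomially many orders. Fix a constant $d\ge4$ and a prime $P$ between $n$ and $2n$. Number the $z$-strands by their least vertices. For a polynomial $\omega$ of degree less than $d$ over $\mathbb F_P$, sort the strands by the value of $\omega$ at their numbers, breaking ties by number.

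For uniformly random $\omega$, any $d$ values are independent and uniform. They contain a tie with probability at most $d^2/n$, and in the absence of ties their order is uniform. If $|A'|>2d$, then $\pi(|A'|)\ge1-1/(d-1)$. So in all cases the probability $P_A$ of branching at $A$ satisfies
$$P_A\le\pi(|A'|)+\eta,\qquad \eta=\frac1{d-1}+\frac{d^2}n. \tag{2}$$

Each strand is a $z$-strand for exactly one of the three choices of $M$. The average of $p_3$ over $M$ and $\omega$ is therefore $\sum_A P_A$, summed over all strands.

### 3.5 The total price

Put $h=\pi-\frac13$, so that $h>0$, and define
$$f(a,b)=\frac{h(b)}a+\frac{2h(a)}b.$$

**Lemma 6.** For even $4\le a\le b$, we have $f(a,b)\le1/6$ if $a=4$, and $f(a,b)\le1/9$ otherwise.

*Proof.* Since $h(b)\le\frac23-\frac2b$,
$$f(a,b)\le\frac2{3a}+\frac2b\Big(h(a)-\frac1a\Big).$$

- For $a=4,6$, the bracket is nonpositive.
- For $a=8,12,14,16$, replacing $b$ by $a$ gives $\frac3{32},\frac19,\frac{51}{490},\frac{37}{384}$, respectively.
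- For $a=10$, we have $f(10,10)=\frac1{10}$, and $b\ge12$ gives at most $\frac{19}{180}$.
- For $a\ge18$, the bound $h<\frac23$ gives $f\le 2/a\le\frac19$. ∎

Distribute the quantity $P_A-\eta-\frac13$ equally among the vertices of each strand $A$. The three strands at a vertex pairwise share an edge. If their lengths are $a\le b\le c$, then by (2) the vertex receives at most
$$\frac{h(b)}a+\frac{h(a)}b+\frac{h(a)}c\le f(a,b).$$
By Lemma 6,
$$\sum_AP_A-\frac F3\le\frac n9+\frac{|V_4|}{18}+\eta F.$$
Add (1) and use $F\le n$. The average total price is at most
$$B=\frac{10n}9+\frac n{d-1}+d^2+7.$$

Thus every xyz colouring, after a suitable permutation of its colours, is reached at price at most $B$ for some $\omega$. Search the trees for all $P^d$ polynomials, up to price $B$. This takes time $n^{O(d)}2^{B/3}$ and polynomial space. Choosing $d$ large proves Theorem 1, since $2^{10/27}<1.2927$. ∎

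## 4. Proof of Theorem 2

We encode each xyz colouring by $O(g)$ edges and half-edges, from which it can be recovered in polynomial time.

Let $S$ be the surface, so $\chi(S)=2-g$. We use these standard facts about simple closed curves (see [8, Chapter 4]).

- A contractible curve bounds a disc. Two disjoint homotopic noncontractible curves bound an annulus.
- There are at most $g$ pairwise disjoint one-sided curves.
- There are at most $3g$ pairwise disjoint, pairwise nonhomotopic noncontractible curves.

We also use Euler's formula for a nonempty, possibly noncellular, embedded graph:
$$\chi(S)=|V|-|E|+\sum_\phi\chi(\phi).$$
Here a face $\phi$ has $\chi(\phi)=1$ if it is a disc and $\chi(\phi)\le0$ otherwise. Homology is taken modulo $2$.

### 4.1 Strands as curves

Thicken $G$ in $S$ to a ribbon made of vertex discs and edge bands. Each side of the band of an edge $e$ leads to one adjacent edge at each end of $e$. In a proper colouring, call $e$ *plain* if these two edges have the same colour, and *crossed* otherwise. This does not depend on the side chosen. The set $T$ of crossed edges determines the colouring, by propagation from one vertex.

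For any edge set $T'$, form a system of closed curves $\mathcal C(T')$ as follows. Take the boundary of the ribbon, and in each band of $T'$ replace the two sides by the two diagonals.

For an xyz colouring, the curves of $\mathcal C(T)$ follow the strands, and we identify the two. They are simple curves. Two of them intersect exactly when they share a crossed edge, and then they cross once.

Call a strand *long* if it has a crossed edge, and *short* otherwise. A short strand bounds a face of the embedding. A long strand crosses another curve exactly once, so **a long strand is not null-homologous, and in particular is noncontractible**.

### 4.2 Edges that are always plain

Let $X$ be a vertex set with $G[X]$ connected and $1\le|\delta(X)|\le6$. Call the edges of $\delta(X)$ its *legs*. Call a face *inner* if all its edges lie in $G[X]$. We call $X$ a *patch* if:

1. the ribbon of $G[X]$ together with the inner faces is a closed disc $\Delta$; and
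2. the edges incident with $X$ have a proper 3-colouring $c_0$ in which every edge of $G[X]$ is plain, and the legs are not six edges of one colour.

Let $R$ be the set of all edges on inner faces of patches. It depends only on the embedded graph. It is computable in polynomial time, by trying all sets of at most six legs and propagating $c_0$.

**Lemma 7.** Every edge of $R$ is plain in every xyz colouring.

*Proof.* Fix an xyz colouring and a patch $X$ with $k$ legs. By 3-edge-connectivity, the inner faces are bounded by cycles, and two of them share at most one edge. These cycles are two-coloured by $c_0$, so they have even length.

*An inner face with a crossed edge has at least four* (compare [2, §2]). Orient $\Delta$. An edge is plain exactly when the cyclic orders of the colours at its ends are opposite. So the face has an even number of plain edges, and hence an even number of crossed edges. Suppose it has exactly two. The two boundary paths that begin and end with these edges are then two-coloured, with different pairs of colours. This gives two strands sharing two edges.

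*There are few crossed edges in $G[X]$.* The strands that use legs pass through $X$ in exactly $k$ arcs, each running from a leg to a leg. Any other strand meeting $X$ lies in $\Delta$ and is short. Each leg, and each crossed edge of $G[X]$, is therefore shared by two arcs of different types. Different edges give different pairs of arcs. There are at most $\lfloor k^2/3\rfloor$ such pairs, so $G[X]$ has at most $\lfloor k^2/3\rfloor-k$ crossed edges. This is at most $3$ for $k\le5$, and equals $6$ for $k=6$.

Now suppose an inner face $\phi$ has a crossed edge. Then $k=6$. No other inner face has a crossed edge, since two such faces would have at least seven between them. So each of the crossed edges $e_1,\dots,e_m$ of $\phi$, listed cyclically, has its other side on $\partial\Delta$. Here $m\in\{4,6\}$.

Cut $\Delta$ from the centre of $\phi$ across each $e_j$. This partitions $X$ into sets $X_1,\dots,X_m$, where $\delta(X_j)$ consists of $e_j$, $e_{j+1}$ and some legs. By 3-edge-connectivity, each $X_j$ has a leg.

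If $m=6$, each $X_j$ has exactly one leg. In $c_0$, the number of edges of each colour in $\delta(X_j)$ has the parity of $|X_j|$, so these three edges have distinct colours. Hence all six legs have the colour missing from $\phi$, contrary to condition 2.

If $m=4$, at least two sets $X_j$ have exactly one leg. Let $s_j$ be the strand following $\phi$ from $e_j$ to $e_{j+1}$. The strands $s_{j-1}$ and $s_j$ are distinct and share $e_j$. Suppose $X_j$ has a single leg. The strand $s_{j-1}$ cannot contain $e_{j+1}$, so it contains this leg. Likewise $s_{j+1}$ contains the leg, and $s_{j+1}\ne s_{j-1}$ because $s_{j+1}$ contains $e_{j+1}$.

If two opposite sets have a single leg, we obtain two strands sharing two legs. If two consecutive sets do, then $s_1,\dots,s_4$ are distinct and pairwise share edges, which requires four types. Both are impossible. ∎

### 4.3 Almost all cells are patches

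Fix an xyz colouring with $T\ne\emptyset$. The *cell* of a component $X$ of $G-T$ is the interior of the union of:

- its ribbon;
- the faces bounded by its short strands;
- for each half-edge of $T$ at $X$, the triangle in that band between the vertex disc and the crossing point.

The cell is a component of the complement of the long strands. Its boundary consists of *sides*, which are arcs of long strands between consecutive crossings. Let $k_i(X)$ count its sides of type $i$. Then $k(X)=k_x(X)+k_y(X)+k_z(X)$ is the number of half-edges of $T$ at $X$.

Call $X$ *simple* if its cell is an open disc and no crossed edge has both ends in $X$.

**Lemma 8.** At most $3g$ components are not simple.

*Proof.* For each such component $X$ we choose a noncontractible simple closed curve $\gamma_X$.

If a crossed edge has both ends in $X$, let $\gamma_X$ pass through its crossing point from one triangle to the other, and otherwise stay in the cell. It crosses exactly two long strands, once each, so it is noncontractible.

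Otherwise choose $\gamma_X$ in the cell so that it bounds no disc in the cell. It bounds no disc in $S$ either, since such a disc would contain a whole long strand.

These curves are pairwise disjoint. Suppose two are homotopic. By parity of intersections they cross the same long strands. If they cross two, both curves pass through the unique crossing of those strands, which is impossible. So they cross none. The annulus between them joins different cells and therefore contains a whole long strand. It then also contains a strand crossing that one exactly once, which cannot happen in an annulus.

The curves are thus pairwise nonhomotopic, and there are at most $3g$. ∎

**Lemma 9.** For each type $i$, $\ \sum_X\max(k_i(X)-2,0)\le3g$.

*Proof.* In each cell with $k_i\ge3$, place a centre and join it by internally disjoint spokes to one *foot* on each side of type $i$. Suppose there are $c>0$ centres and $s$ spokes. We must bound $s-2c$.

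Let $\Gamma$ consist of the spokes and the $i$-strands that carry feet. It has $c+s$ vertices and $2s$ edges, so it has at least $2-g+s-c$ disc faces. There are $s$ face corners at centres.

A disc face with no corner at a centre would be bounded by a long strand, which is impossible.

Consider a disc face with exactly one such corner. Its boundary consists of two spokes and a walk $W$ alongside a single strand $\alpha$. The two feet lie on different sides of a cell, so $W$ passes a crossing of $\alpha$ with some strand $\beta$. There $\beta$ enters the face. It cannot cross a spoke and crosses $\alpha$ only once, so it must leave through the same crossing point.

Thus $W$ passes this point on both local sides of $\alpha$. This means that $\alpha$ is one-sided and $W$ goes around it more than once. The full walk alongside a one-sided curve goes around it twice, so each $\alpha$ gives at most one such face. The $i$-strands are disjoint, so there are at most $g$ such faces.

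All other disc faces have at least two corners at centres. Hence $2-g+s-c\le(s+g)/2$, which gives $s-2c\le3g$. ∎

Call $X$ *ordinary* if it is simple and $k_i(X)\le2$ for every $i$. Otherwise call it *special*.

An ordinary component is a patch, with $c_0$ the given colouring. Indeed, it has at most six legs, and six legs of one colour would make its six sides alternate between two types, giving some $k_i=3$. Hence **every short strand in an ordinary component has all its edges in $R$**.

By Lemmas 8 and 9 there are at most $3g+9g$ special components, and
$$\sum_{X\text{ special}}k(X)\le 6\cdot12g+9g=81g. \tag{3}$$

### 4.4 Touches

A *touch* is a plain edge both of whose strands are long. We show that all but $O(g)$ touches have a simple structure.

Fix two types $i,j$. At each touch between strands of these types, pinch the two curves together across the band. Let $\Gamma_{ij}$ be the 4-regular embedded graph whose vertices are the crossings and touches between types $i$ and $j$, and whose edges are the strand arcs between them. Strands carrying no vertex are omitted.

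Call a face corner *mixed* if it lies between arcs of different types. A crossing has four mixed corners. A touch has two, which we call *cusps*.

A *lens* is a disc face whose only mixed corners are the two cusps of one touch, and whose two strands are two-sided. Its touch is a *lens touch*. Undoing the pinch turns the lens into an annulus bounded by these strands, so they are homologous.

**Lemma 10.** At most $12g$ touches are not lens touches.

*Proof.* We prove the bound $4g$ for each nonempty $\Gamma_{ij}$. Give weight $1/4$ to each corner at a crossing, $1/2$ to each cusp, and $0$ to other corners. Let $w(\phi)$ be the total weight in a face $\phi$, and $c(\phi)$ its number of cusps. Each vertex carries total weight $1$, so Euler's formula gives
$$\sum_\phi\big(w(\phi)-\chi(\phi)\big)=g-2.$$
If $\phi$ is not a disc, or has at least four mixed corners, then $w(\phi)-\chi(\phi)\ge c(\phi)/4$.

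A disc face has an even number of mixed corners. This number is not zero: a two-sided long strand does not bound a disc, and the walk alongside a one-sided strand of $\Gamma_{ij}$ meets a mixed corner.

Suppose a disc face has exactly two mixed corners. It is bounded by an $i$-strand $\alpha$ and a $j$-strand $\beta$, and both corners lie at their unique common vertex.

- If this vertex is a crossing, the boundary traverses each strand once. The two corners together use all four half-edges, so they are opposite. Hence $\alpha$ is one-sided.
- If the vertex is a touch and $\alpha$ is two-sided, then so is $\beta$. Otherwise the boundary would traverse $\alpha$ once and $\beta$ twice, making $\alpha$ null-homologous. So the face is a lens, and $w-\chi=0$.

The only remaining faces therefore have two mixed corners and a one-sided $\alpha$. Each runs at least once around $\alpha$, so there are at most $2g$ of them. Each has $w-\chi=c/4-1/2$.

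Summing, the faces other than lenses contain at most $4(g-2+g)\le8g$ cusps. Every touch that is not a lens touch contributes two of these. ∎

Let $L$ be the graph whose vertices are the long strands and whose edges are the lens touches. The strands in a nontrivial component of $L$ are two-sided and homologous. Their pairwise intersection numbers are therefore even, so **no two strands in one component of $L$ cross**.

**Lemma 11.** Deleting at most one edge makes $L$ a forest.

*Proof.* Consider the annulus of a lens between $\alpha$ and $\beta$. Any other long strand that meets it must cross $\alpha$ or $\beta$. Otherwise, since it cannot pass through the band of the touch, it would lie in the lens, which is a disc.

In particular, no other strand from the same component of $L$ meets the annulus. So $\alpha$ has no second lens touch on that side. Thus $L$ has maximum degree $2$, and the two annuli at a vertex of degree $2$ lie on opposite sides of its strand.

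Suppose $L$ has a cycle. The union of the corresponding closed annuli is both open and closed in $S$, so it is all of $S$. Every long strand outside the cycle therefore crosses one strand of the cycle, and by homology crosses them all. The cycle contains two types, so all long strands outside it have the third type. Hence $L$ has no edges outside the cycle. ∎

### 4.5 Encoding and decoding

Encode the colouring by a pair $(H,D)$.

- $H$ is the set of half-edges of $T$ at special components. By (3), $|H|\le81g$.
- $D$ consists of the touches that are not lens touches, together with the edge of Lemma 11 if one is needed. Thus $|D|\le12g+1$.

Decode a pair $(H,D)$ as follows.

1. Delete from $G$ the edges underlying $H$. Let $Y$ be the edge set of those resulting components that contain the vertex of a half-edge in $H$.
2. Put $T_1=E(G)\setminus(R\cup Y\cup D)$.
3. Remove from $T_1$ every edge traversed twice by a single curve of $\mathcal C(T_1)$, and output the resulting set.

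We check that the output is $T$. The set $Y$ is exactly the set of plain edges in special components. The edges of $D$ are plain, and those of $R$ are plain by Lemma 7. So $T\subseteq T_1$.

A plain edge outside $Y$ lies in an ordinary component. It either lies on a short strand, and so belongs to $R$, or is a touch. Therefore $T_1=T\cup L'$, where $L'$ is a set of lens touches forming a forest in $L$.

Replacing the sides of a band by its diagonals merges the two curves through it, provided they are distinct. Since $L'$ is a forest, $\mathcal C(T_1)$ arises from $\mathcal C(T)$ by merging the strands of each tree into one curve. Every edge of $L'$ is then traversed twice by one curve. No edge of $T$ is, because strands in the same tree do not cross. Step 3 therefore outputs exactly $T$.

To list all xyz colourings, compute $R$ and decode every pair $(H,D)$ within the size bounds. Add the candidate $T=\emptyset$. For each candidate, propagate the colours from one vertex, and keep the result if it is an xyz colouring. Each candidate takes polynomial time, and their number is at most the bound in Theorem 2. ∎

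## 5. Remarks

Eppstein's reduction from 3-colouring has linear size, so the Exponential Time Hypothesis rules out time $2^{o(n)}$ for general inputs. Under that hypothesis, the condition $g=o(n)$ for subexponential time cannot be relaxed to $g=O(n)$.

The degree of the polynomial in Theorem 2 grows with $g$. I do not know whether recognition is fixed-parameter tractable in the genus of the input graph.

## References

1. S. Bessy and F. Havet. Enumerating the edge-colourings and total colourings of a regular graph. *J. Comb. Optim.* 25, 2013.
2. G. Brinkmann, T. Tucker and N. Van Cleemput. On the genera of polyhedral embeddings of cubic graphs. *Discrete Math. Theor. Comput. Sci.* 23(3), 2021. arXiv:2008.09467.
3. D. Eppstein. The topology of bendless three-dimensional orthogonal graph drawing. arXiv:0709.4087. Journal version: The complexity of bendless three-dimensional orthogonal graph drawing. *J. Graph Algorithms Appl.* 17(1):35–55, 2013.
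4. D. Eppstein. The traveling salesman problem for cubic graphs. *J. Graph Algorithms Appl.* 11(1), 2007.
5. K. Kawarabayashi and B. Mohar. Graph and map isomorphism and all polyhedral embeddings in linear time. *Proc. STOC*, 2008.
6. B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. *SIAM J. Discrete Math.* 12, 1999.
7. B. Mohar and N. Robertson. Flexibility of polyhedral embeddings of graphs in surfaces. *J. Combin. Theory Ser. B* 83, 2001.
8. B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.
9. R. Paturi, P. Pudlák and F. Zane. Satisfiability coding lemma. *Chicago J. Theoret. Comput. Sci.*, 1999.
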